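\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*),itemsep=0pt,parsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\FF{\mathbb{F}}\def\Fp{\mathbb{F}_p}\def\Zp{\mathbb{Z}_p}\def\Qp{\mathbb{Q}_p}
\def\OK{\mathcal{O}_K}\def\cC{\mathcal{C}}\def\x{^{\times}}\def\inv{^{-1}}
\def\fm{\mathfrak{m}}\def\fg{\mathfrak{g}}\def\fn{\mathfrak{n}}\def\ft{\mathfrak{t}}\def\fb{\mathfrak{b}}
\def\GL{\operatorname{GL}}\def\SL{\operatorname{SL}}\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}\def\Tor{\operatorname{Tor}}\def\gr{\operatorname{gr}}
\def\Sym{\operatorname{Sym}}\def\Gal{\operatorname{Gal}}\def\id{\operatorname{id}}
\def\Sh{\operatorname{Sh}}\def\hot{\mathbin{\widehat{\otimes}}}
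\newcommand{\ddbra}[1]{[\![#1]\!]}
\newcommand{\dbra}[1]{(\!(#1)\!)}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\un}[1]{\underline{#1}}

\title{On smooth duality and the generalized Colmez functors for $\GL_2(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a finite extension of $\Qp$, with $p\geq5$. We prove that the generalized Colmez functors for $\GL_2(K)$ turn the higher smooth duality of mod $p$ representations into Cartier duality. For $K$ unramified, this holds for the functor $D_A$ of \cite{BHHMS2} and for Breuil's functor to Galois representations, on the whole category $\cC$ where $D_A$ is defined. For arbitrary $K$ we prove a version which covers every admissible representation with a central character and of Gelfand--Kirillov dimension at most $[K:\Qp]$.
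\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime number $p$. In the local Langlands correspondence with complex coefficients, passing to the contragredient amounts to dualizing the Galois parameter. In characteristic $p$ the contragredient of an irreducible representation is usually zero, and Kohlhaase (\cite{Koh17}) replaced it by a sequence of higher smooth duals $S^i$. For $\GL_2(\Qp)$, where the correspondence is realized by Colmez's functor (\cite{Col10}), he computed the $S^i$ on irreducible representations by means of their classification.

No such classification is available for $\GL_2(K)$ when $K\neq\Qp$. Smooth duality is nevertheless one of the main tools in this case. The generic Hecke eigenspaces in the cohomology of Shimura curves are essentially self-dual (\cite[Thm.~8.2]{HW22}), and this enters the proof that they have finite length (\cite{BHHMS2}, \cite{BHHMS4}). Another main tool is given by the generalizations of Colmez's functor due to Breuil (\cite{Bre15}) and to Breuil--Herzig--Hu--Morra--Schraen (\cite{BHHMS2}). It is natural to ask whether these functors carry smooth duality to Galois duality. We show in this article that they do.

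\medskip

We first recall the functors involved. Assume that $p\geq5$ and that $K$ is unramified of degree $f$, and let $\FF$ be a sufficiently large finite field of characteristic $p$. Let $I_1$ be the pro-$p$ Iwahori subgroup, $Z_1$ its center and $\Lambda=\FF\ddbra{I_1/Z_1}$. The Iwasawa algebra of $N_0=\smat{1&\OK\\0&1}$ is a power series ring $\FF\ddbra{Y_0,\ldots,Y_{f-1}}$ in eigenvectors for the finite torus. The ring $A$ is obtained from it by inverting $Y_0\cdots Y_{f-1}$ and completing for the degree filtration. It carries commuting actions of $\varphi$ and $\OK\x$. If $\pi$ is an admissible smooth representation of $\GL_2(K)$ over $\FF$ with a central character, one puts
\[D_A(\pi)=A\hot_{\FF\ddbra{N_0}}\pi^{\vee},\]
where $\pi^\vee$ is filtered by the powers of the maximal ideal of $\Lambda$. The matrix $\smat{p&0\\0&1}$ induces an $A$-linear map $\beta:D_A(\pi)\to A\otimes_{\varphi,A}D_A(\pi)$. One says that $\pi$ lies in $\cC$ if $\gr D_A(\pi)$ is finitely generated over $\gr A$, and that $D_A(\pi)$ is \'etale if in addition $\beta$ is bijective. For $\pi$ in $\cC$, Breuil's functor gives a finite-dimensional representation $V(\pi)$ of $\Gal(\ovl{\mathbb{Q}}_p/\Qp)$ (see \S\ref{Sec selfdual}). Finally, the higher smooth duals of $\pi$ are the admissible representations given by
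\[S^i(\pi)^{\vee}=\Ext^{3f-i}_{\Lambda}(\pi^{\vee},\Lambda).\]
We write $D(1)$ for a $(\varphi,\OK\x)$-module $D$ with its $\OK\x$-action twisted by the norm, and $V(f)$ for the $f$-th Tate twist of a Galois representation $V$.

\begin{theorem}[\S\ref{Sec selfdual}]\label{Thm main1}
Let $\pi$ be in $\cC$. Then every $S^i(\pi)$ is in $\cC$, and $D_A(S^i(\pi))=0$ for $i\neq f$. The modules $D_A(\pi)$ and $D_A(S^f(\pi))$ are \'etale, and there are isomorphisms, functorial in $\pi$,
\[D_A(S^f(\pi))\cong\Hom_A(D_A(\pi),A)(1),\qquad V(S^f(\pi))\cong V(\pi)^{\vee}(f)\]
of $(\varphi,\OK\x)$-modules and of Galois representations respectively.
\end{theorem}

The theorem has no genericity, multiplicity or Cohen--Macaulay hypothesis. To our knowledge, the only earlier general result in this direction is numerical. For the modules whose graded module is killed by a power of a certain ideal $J$, the functor $\Ext^{2f}_{\Lambda}(-,\Lambda)$ preserves the characteristic cycle (\cite[\S3.3.4]{BHHMS2}), which gives equalities of ranks and dimensions. For strongly generic $\pi$ with multiplicity one, the module $\Hom_A(D_A(\pi),A)(1)$ was computed, and shown to be \'etale, in \cite{BHHMS3} and \cite{Wan1}. The analogue of Theorem \ref{Thm main1} for Scholze's functor is due to Hansen--Mann (\cite{HM}). In the geometric Langlands program, the compatibility of the Whittaker functional with Verdier duality is proved by microlocal methods in \cite{FR} and \cite{NT}.

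\medskip

We prove Theorem \ref{Thm main1} by constructing a Gysin map for the subgroup $N_0$ of $H=I_1/Z_1$, which has codimension $2f$. There are three steps.

\medskip

\noindent\textbf{Step 1.} The space $H^{2f}(H,\FF\ddbra{H/N_0})$ is a line. We tensor a generator with $\pi^{\vee}$ and obtain an $A$-linear map $\theta:\Hom_A(D_A(\pi),A)\to D_A(S^f(\pi))$.

\medskip

\noindent\textbf{Step 2.} We compute the graded map of $\theta$ with a relative Koszul complex (Proposition \ref{Prop graded}). This shows that $\theta$ becomes bijective after a further localization of $A$ (Proposition \ref{Prop generic}).

\medskip

\noindent\textbf{Step 3.} The projection formula gives $\psi\circ\theta\circ\varphi=\theta$ (Proposition \ref{Prop psi}). We show that in an \'etale module the projector $\varphi\circ\psi$ can be recovered from the action of $1+p\OK$ (Lemma \ref{Lem projector}). It follows that $\theta$ commutes with $\varphi$. Its cokernel is then projective, hence zero by Step 2.

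\medskip

The theorem has the following consequence for self-dual representations.

\begin{corollary}[Corollary \ref{Cor selfdual}]\label{Cor main}
Let $\pi$ be in $\cC$, with central character $\zeta$, and suppose that $S^f(\pi)\cong\pi\otimes(\zeta\inv\circ\det)$. Then $D_A(\pi)$ and $V(\pi)$ are self-dual up to explicit twists. For each quotient $\pi_2$ of $\pi$ there is a subrepresentation $\widetilde{\pi}_2$ of $\pi$ such that $V(\widetilde{\pi}_2)\cong V(\pi_2)^{\vee}(f)\otimes\zeta|_{\Qp\x}$.
\end{corollary}

For Hecke eigenspaces, this self-duality is predicted by the local-global compatibility conjectures of \cite{BHHMS2} and \cite{BHHMS3}. The conjecture for $D_A(\pi)$ is proved in \cite{BHHMS3} and \cite{Wan2} under genericity and multiplicity one assumptions. The equality $\dim V(\widetilde{\pi}_2)=\dim V(\pi_2)$ is a step in the finite length theorem (see \cite[\S1.2]{BHHMS4}), and the corollary refines it to an isomorphism.

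\medskip

Our method also applies when $K$ is ramified, and to all representations of small dimension, provided that we allow more elements to be inverted in $A$. In \S\ref{Sec micro} we define rings $A_s$, functors $D_s$ and categories $\cC_s$ indexed by certain homogeneous polynomials $s$. For $K$ unramified, the smallest choice of $s$ gives back $A$, $D_A$ and $\cC$.

\begin{theorem}[Lemma \ref{Lem finite}(ii) and Theorem \ref{Thm duality}]\label{Thm main2}
Let $p\geq5$, and let $K$ be any extension of $\Qp$ of finite degree $d$. Let $\pi$ be an admissible smooth representation of $\GL_2(K)$ over $\FF$ with a central character, of Gelfand--Kirillov dimension at most $d$. Then $\pi$ lies in $\cC_s$ for some $s$. For every such $s$ we have $D_s(S^i(\pi))=0$ for $i\neq d$, and
\[D_s(S^d(\pi))\cong\Hom_{A_s}(D_s(\pi),A_s)(1)\]
as \'etale $(\varphi,\OK\x)$-modules over $A_s$.
\end{theorem}

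\subsection*{Organization of the article}

The functors $D_s$ and $S^i$ are introduced in \S\ref{Sec micro}, and the \'etaleness of $D_s(\pi)$ is proved in \S\ref{Sec etale}. We study the Gysin map on the graded level in \S\ref{Sec graded} and on the filtered level in \S\ref{Sec gysin}. Its equivariance, and with it Theorem \ref{Thm main2}, is established in \S\ref{Sec actions}. We deduce Theorem \ref{Thm main1} and Corollary \ref{Cor main} in \S\ref{Sec selfdual}. Appendix \ref{Sec app} contains the computation which produces the twist.

\subsection*{Notation}

From now on $p\geq5$ and $K$ is an extension of $\Qp$ of degree $d$ and residue degree $f$. We put $c=2d$. The finite field $\FF$ contains the residue field of $K$. We let $\omega:K\x\to\FF\x$ be the reduction of $x\mapsto N_{K/\Qp}(x)|N_{K/\Qp}(x)|$, so that $\omega(p)=1$. A \emph{representation} always means an admissible smooth representation of $\GL_2(K)$ over $\FF$ with a central character. Its dual $\pi^\vee$ carries the contragredient action.

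We write $n(x)=\smat{1&x\\0&1}$ and $t=\smat{p&0\\0&1}$, and we let $a\in\OK\x$ act through $\smat{a&0\\0&1}$. We put
\[H=\SL_2(K)\cap\smat{1+p\OK&\OK\\p\OK&1+p\OK},\]
which is isomorphic to $I_1/Z_1$ if $K$ is unramified. Let $N^-$, $T$ and $N_0$ be its lower unipotent, diagonal and upper unipotent subgroups, and let $B^-=N^-T$. Then $H=B^-N_0$. We also put
\[H'=H\cap tHt\inv=B^-N_0^p,\qquad H''=t\inv H't\subseteq H.\]
The Iwasawa algebras over $\FF$ of $H,H',H'',B^-,N_0$ are denoted by $\Lambda,\Lambda',\Lambda'',\Omega,R$, and $\fm$ is the maximal ideal of $\Lambda$.

Filtrations $F^k$ are decreasing and exhaustive, and ``complete'' includes separated. We use the following standard facts about a complete filtered ring with noetherian graded ring (\cite[Ch.~I--III]{LvO96}).
\begin{itemize}[itemsep=0pt]
\item The ring and its Rees ring are noetherian. A complete filtration on a module is good if and only if the graded module is finitely generated.
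\item Two good filtrations differ by a bounded shift, and a filtration within a bounded shift of a good one is good. Good filtrations are complete, they induce good filtrations on subquotients, and all submodules are closed.
\item A resolution of $\gr M$ by finite graded-free modules lifts to a resolution of $M$ by finite filtered-free modules. For a suitable good filtration, the graded module of the $i$-th Ext of $M$ into the ring is a subquotient of the $i$-th Ext of $\gr M$ into the graded ring.
\end{itemize}
We also use that a filtered map of complete complexes is a quasi-isomorphism as soon as its graded map is one.

\section{Microlocalization}\label{Sec micro}

In this section, we define the functors $D_s$ and $S^i$ and prove their basic finiteness properties. The construction of $D_s$ follows that of $D_A$ in \cite[\S3.1]{BHHMS2}.

Choose $\Zp$-bases of $N^-$, $T$ and $N_0$, and let $Z_i,T_i,Y_i\in\Lambda$ ($1\leq i\leq d$) be their elements minus $1$. Give $h\in H$ the value $k/2$, where $k$ is maximal such that $h-1\in\smat{0&1\\p&0}^k\smat{\OK&\OK\\p\OK&\OK}$. As $1/2>1/(p-1)$, this is a $p$-valuation on $H$, and the three bases together form an ordered basis. Lazard's theory (\cite{Laz65}, \cite[\S28]{Sch11}; compare \cite[\S5.3]{BHHMS1}) then gives the following description of $\Lambda$. The monomials $\un{Z}^{\un{k}}\un{T}^{\un{j}}\un{Y}^{\un{i}}$ form a topological basis. The degrees $\deg Z_i=\deg Y_i=1$ and $\deg T_i=2$ define a ring filtration, and $U=\gr\Lambda$ is the enveloping algebra of
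\[\fg=\fn^-\oplus\ft\oplus\fn.\]
Each summand is an abelian Lie algebra identified with $\FF\otimes_{\Fp}\OK/p$, the summand $\ft$ is central, and the bracket $\fn\times\fn^-\to\ft$ is multiplication. The class of $n(x)-1$ in degree $1$ is $1\otimes x\in\fn$. Since $U$ is generated in degree $1$, the filtration is the $\fm$-adic one. For the induced filtrations we have
\[\ovl{R}=\gr R=\Sym\fn,\qquad\ovl{\Omega}=\gr\Omega=\Sym\fb^-,\]
where $\fb^-=\fn^-\oplus\ft$ is abelian.

Let $\mathfrak{s}$ be the minimal nonzero ideal of $\OK/p$. The subspace $\FF\otimes_{\Fp}\mathfrak{s}$ of $\fn$ has a basis $y_0,\ldots,y_{f-1}$ of $\OK\x$-eigenvectors which are permuted by $\Gal(\FF/\Fp)$.

\begin{definition}
A \textbf{denominator} is a nonzero homogeneous element $s\in\Sym_{\Fp}(\OK/p)\subseteq\ovl{R}$ which is an $\OK\x$-eigenvector and a multiple of $s_0=y_0\cdots y_{f-1}$.
\end{definition}

Let $s$ be a denominator and $\tilde{s}\in\Fp\ddbra{N_0}$ a lift of $s$. For a filtered $R$-module $W$, we let $W_s$ be the completion of $W[1/\tilde{s}]$ for the filtration $F^k=\bigcup_{n\geq0}\tilde{s}^{-n}F^{k+n\deg s}W$. Then
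\[\gr W_s=(\gr W)[1/s].\]
We put $A_s=R_s$. This is a noetherian domain in which every element with invertible symbol is a unit. In particular nothing depends on the choice of $\tilde{s}$. Conjugation by $t$ and by $\OK\x$ defines commuting actions of $\varphi$ and $\OK\x$ on $R$, with $\varphi(\tilde{s})=\tilde{s}^p$. They extend to $A_s$, and one sees on graded rings that
\begin{equation}\label{Eq free}
A_s=\bigoplus_{x\in\OK/p}n(x)\varphi(A_s).
\end{equation}
Here and below, $x$ runs through a set of representatives in $\OK$ containing $0$.

For a finitely generated left or right $\Lambda$-module $M$, we form $M_s$ using any good filtration. The functor $M\mapsto M_s$ is exact, because a short exact sequence gives an exact sequence of graded modules for the induced filtrations. We call $M$ \textbf{$s$-finite} if $\gr M_s$ is finitely generated over $\gr A_s$. This means that the filtration on $M_s$ is good, so the condition does not depend on the chosen filtration and passes to subquotients. It implies that the image of $M$ generates $M_s$ over $A_s$.

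For a representation $\pi$ we put $D_s(\pi)=(\pi^{\vee})_s$, and we let $\cC_s$ be the category of those $\pi$ for which $\pi^{\vee}$ is $s$-finite. For $K$ unramified and $s=s_0$ we recover $A$, $D_A$ and $\cC$.

For a finitely generated $\Lambda$-module $M$ we consider the right $\Lambda$-modules $E^i(M)=\Ext^i_{\Lambda}(M,\Lambda)$. If $H_1\subseteq H$ is open, then restriction followed by the projection $\Lambda\to\FF\ddbra{H_1}$ gives Shapiro's isomorphism
\[\Sh:E^i(M)\xrightarrow{\sim}\Ext^i_{\FF\ddbra{H_1}}(M,\FF\ddbra{H_1}).\]
Its inverse is induced by the inclusion $\FF\ddbra{H_1}\subseteq\Lambda$ followed by corestriction. If $M=\pi^{\vee}$, these isomorphisms let $g\in\GL_2(K)$ act on $E^i(M)$ by transport of structure, that is, by deriving the formula $(g\phi)(m)=g\phi(g\inv m)g\inv$ (\cite[\S3]{Koh17}). An element $h\in H$ then acts as right multiplication by $h\inv$. We define the representations $S^i(\pi)$ by $S^i(\pi)^{\vee}=E^{3d-i}(\pi^{\vee})$.

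We shall use a second, increasing, filtration on $U$. It is obtained by giving $\fn$, $\ft$ and $\fn^-$ the \textbf{weights} $0$, $1$ and $2$. The bracket lowers the weight, so the associated graded ring $\gr^wU$ is $\Sym\fg$.

\begin{lemma}\label{Lem finite}
Let $M$ be a finitely generated $\Lambda$-module.
\begin{enumerate}
\item If $M$ is $s$-finite, then so is $E^i(M)$ for every $i$. Hence $\cC_s$ is stable under the $S^i$.
\item If $M$ has Gelfand--Kirillov dimension at most $d$, that is, $\dim_{\FF}M/\fm^kM=O(k^d)$, then $M$ is $s$-finite for some denominator $s$.
\item Let $M$ be $s$-finite. For every denominator $s'$ divisible by $s$ we have $M_{s'}=A_{s'}\otimes_{A_s}M_s$. One can choose $s'$ such that $\gr M_{s'}$ is graded-free over $\gr A_{s'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ovl{M}$ be a finitely generated graded left or right $U$-module. Choose a good weight filtration on $\ovl{M}$ by graded subspaces, and let $C$ be the quotient of $\Sym\fg$ by the annihilator of $\gr^w\ovl{M}$. The steps of this filtration are finitely generated $\ovl{R}$-modules. Hence $\ovl{M}[1/s]$ is finite over $\ovl{R}[1/s]$ if and only if $(\gr^w\ovl{M})[1/s]$ is, if and only if $C[1/s]$ is. We take $\ovl{M}=\gr M$.

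(i). For a suitable filtration, $\gr^w\Ext^i_U(\ovl{M},U)$ is a subquotient of $\Ext^i_{\Sym\fg}(\gr^w\ovl{M},\Sym\fg)$, which is a finitely generated $C$-module. Thus $\Ext^i_U(\ovl{M},U)[1/s]$ is finite over $\ovl{R}[1/s]$, and so is its subquotient $(\gr E^i(M))[1/s]$. Passing from the right to the left action of $N_0$ only changes $s$ by a sign.

(ii). Every nonzero homogeneous $r\in\ovl{R}$ divides a denominator, namely the product of the conjugates of $rs_0$ under $\Gal(\FF/\Fp)\times(\OK/p)\x$. Now the part of $C$ of degree at most $k$ has dimension $O(k^d)$. So for a homogeneous $z\in\fb^-$, the map from the polynomial ring $\ovl{R}[z]$ to $C$ has a nonzero homogeneous element in its kernel. We let $z$ run through a basis of $\fb^-$ and take $s$ divisible by the leading coefficients of these relations. Then $C[1/s]$ is finite over $\ovl{R}[1/s]$.

(iii). The map $M_{s'}\to(M_s)_{s'}$ is bijective, as its graded map is. The functor $W\mapsto W_{s'}$ on finitely generated $A_s$-modules is exact and sends $A_s$ to $A_{s'}$, so it is $A_{s'}\otimes_{A_s}-$. Finally, a finitely generated graded module over the graded domain $\gr A_s$ becomes graded-free after one inverts a suitable nonzero homogeneous element of $\ovl{R}$.
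\end{proof}

Let $\psi:\Lambda\to\Lambda$ be the continuous linear map which sends $h\in H'$ to $t\inv ht$ and kills the other elements of $H$. It satisfies
\begin{equation}\label{Eq psi}
\psi(x'x\varphi(r))=(t\inv x't)\psi(x)r\qquad(x'\in\Lambda',~x\in\Lambda,~r\in R).
\end{equation}
On $M=\pi^{\vee}$ we write $\psi$ for the action of $t\inv$. For $K$ unramified, the next lemma is essentially dual to the degree estimate of \cite[Lemma~B.1(iii)]{Wan1}.

\begin{lemma}\label{Lem degree}
For $k\geq0$ we have $\psi(\fm^{p(k+d)})\subseteq\fm^k$ and $\psi(\fm^{p(k+d)}M)\subseteq\fm^kM$.
\end{lemma}

\begin{proof}
Take a monomial $\un{Z}^{\un{l}}\un{T}^{\un{j}}\un{Y}^{\un{i}}$ of degree at least $p(k+d)$, and write $\un{i}=p\un{i}'+\un{i}''$ with the entries of $\un{i}''$ between $0$ and $p-1$. The monomial equals $x'\un{Y}^{\un{i}''}$, where $x'\in\Lambda'$ and $t\inv x't=\un{Z}^{p\un{l}}\un{T}^{\un{j}}\un{Y}^{\un{i}'}\in\fm^k$. Both inclusions follow.
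\end{proof}

We always form $\Lambda_s$ with respect to the right action of $R$, so that it is a $(\Lambda,A_s)$-bimodule. By Lemma \ref{Lem degree}, the rule $\psi(\tilde{s}^{-pn}v)=\tilde{s}^{-n}\psi(v)$ extends $\psi$ continuously to $A_s$, $\Lambda_s$ and $D_s(\pi)$. On $D=D_s(\pi)$ it commutes with the continuous semilinear action of $\OK\x$ and satisfies $\psi(\varphi(r)v)=r\psi(v)$ for $r\in A_s$. We obtain an $A_s$-linear and $\OK\x$-equivariant map
\[\beta:D\to\varphi^*D=A_s\otimes_{\varphi,A_s}D,\qquad v\mapsto\sum_{x\in\OK/p}n(x)\otimes\psi(n(-x)v).\]

\section{The action of \texorpdfstring{$1+p\OK$}{1+pO}}\label{Sec etale}

In this section, we recover the decomposition $\varphi^*D=\bigoplus_xn(x)\otimes D$ given by (\ref{Eq free}) from the action of $1+p\OK$, and we deduce that $\beta$ is bijective. The first lemma is an analogue of the invertibility of $\gamma-1$ on $D^{\psi=0}$ in the cyclotomic theory (\cite{Her98}, \cite{CC98}).

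We consider filtered $A_s$-modules $D$ with a semilinear action of $1+p\OK$ such that
\begin{equation}\label{Eq small}
(\gamma-1)F^kD\subseteq F^{k+2}D\qquad\text{for all }k\text{ and all }\gamma\in1+p\OK.
\end{equation}
This holds for $A_s$, since $(\gamma-1)(n(x))$ has degree at least $p\geq3$. It holds for $D_s(\pi)$, since $\smat{\gamma&0\\0&1}$ is the product of an element of $T\subseteq1+\fm^2$ and of a scalar in $1+p\OK$, and the latter acts trivially on $\pi$. If it holds for two modules with good filtrations, then it holds for the module of $A_s$-linear maps between them, whose natural filtration is again good.

\begin{lemma}\label{Lem projector}
Let $D$ be an $A_s$-module with a good filtration satisfying (\ref{Eq small}), and let $e$ be the projector of $\varphi^*D$ onto the summand $1\otimes D$.
\begin{enumerate}
\item Every $A_s$-submodule of $\varphi^*D$ which is stable under $1+p\OK$ is stable under $e$.
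\item Every element of $\varphi^*D$ fixed by $1+p\OK$ lies in $1\otimes D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We identify each summand $n(x)\otimes D$ with $D$. Then $\varphi(r)$ acts on it as $r$, and $\gamma=1+pb$ acts on it as $v\mapsto n(bx)\gamma(v)$. By (\ref{Eq small}), $\gamma-1$ raises the filtration of this summand by $1$, and its graded map is multiplication by $1\otimes bx\in\fn$.

Let $Y\in R$ be a lift of $y_0$. It is a unit of $A_s$. For $x\neq0$, the ideal generated by $x$ in $\OK/p$ contains $\mathfrak{s}$. So there are $c_i\in\FF$ and $b_i\in\OK$ with $\sum_ic_i\otimes b_ix=y_0$. Writing $\gamma_i=1+pb_i$, we define operators on $\varphi^*D$ by
\[\xi_x=\varphi(Y)\inv\sum_ic_i(\gamma_i-1),\qquad\xi=\prod_{x\neq0}(1-\xi_x),\]
where the product is taken in any order. Each $\xi_x$ preserves all the summands and their filtrations. Its graded map is the identity on the summand indexed by $x$, and is zero on $1\otimes D$. Hence $\xi$ raises the filtration on every summand with $x\neq0$, and $\xi-1$ raises it on $1\otimes D$. Since $\xi^{p^n}-1=(\xi-1)^{p^n}$, we get $\xi^{p^n}(v)\to e(v)$ for all $v$.

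A submodule as in (i) is stable under $\xi$. It is closed, because through $\varphi$ it is an $A_s$-submodule of a finite sum of copies of $D$. This proves (i). An element as in (ii) is fixed by $\xi$, hence by $e$.
\end{proof}

\begin{lemma}\label{Lem fitting}
A finitely generated $A_s$-module $D$ which admits a surjection onto $\varphi^*D$ is projective.
\end{lemma}

\begin{proof}
Every Fitting ideal $I$ of $D$ satisfies $I\subseteq\varphi(I)A_s$. If $|\FF|=p^m$, then $\varphi^m$ is the $p^m$-th power map on $A_s$. Hence $I\subseteq I^2$. As $A_s$ is a noetherian domain, $I$ is $0$ or $A_s$. So $D$ is locally free.
\end{proof}

\begin{proposition}\label{Prop etale}
For $\pi$ in $\cC_s$, the $A_s$-module $D=D_s(\pi)$ is projective and $\beta$ is bijective.
\end{proposition}

\begin{proof}
The submodule $\psi(D)$ contains the image of $t\inv\pi^{\vee}=\pi^{\vee}$, so it equals $D$. By Lemma \ref{Lem projector}(i), the image of $\beta$ contains $e(\beta(D))=1\otimes\psi(D)=1\otimes D$. Hence $\beta$ is surjective. By Lemma \ref{Lem fitting} it is a surjection between projective modules of the same rank.
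\end{proof}

By an \'etale $(\varphi,\OK\x)$-module over $A_s$ we mean a finite projective module $D$ with commuting continuous semilinear actions of $\varphi$ and $\OK\x$, such that $\varphi^*D\to D$ is bijective. Putting $\varphi(v)=\beta\inv(1\otimes v)$ makes $D_s(\pi)$ such a module, and $\psi\circ\varphi=\id$.

The linear maps between two \'etale modules form an \'etale module, with $a(\lambda)=a\circ\lambda\circ a\inv$ and $\varphi(\lambda)\circ\varphi=\varphi\circ\lambda$. We write $D^*=\Hom_{A_s}(D,A_s)$. Evaluating on the elements $r\varphi(v)$, we see that
\begin{equation}\label{Eq dual psi}
\psi\circ\varphi(\lambda)=\lambda\circ\psi\qquad(\lambda\in D^*).
\end{equation}
For a smooth character $\chi:K\x\to\FF\x$, we write $D(\chi)$ for $D$ with $\varphi$ multiplied by $\chi(p)$ and $a\in\OK\x$ multiplied by $\chi(a)$. Thus $D(1)=D(\omega)$, and $D_s(\pi\otimes(\chi\circ\det))=D_s(\pi)(\chi\inv)$.

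\section{The relative Koszul complex}\label{Sec graded}

In this section, we prove the graded form of the duality, which is Proposition \ref{Prop graded}. It is a version for enveloping algebras of the fundamental local isomorphism in Grothendieck duality.

Put $\ovl{Q}=U/U\fn$. The relative Koszul complex (\cite[\S9]{BGG75}) is a complex of $U$-modules with terms
\[L_i=U\otimes_{\ovl{R}}\textstyle\bigwedge^i(\fg/\fn),\qquad0\leq i\leq c.\]
We identify $\fg/\fn$ with $\fb^-$. As $\fb^-$ is abelian, the differential is given, for $x_1,\ldots,x_i\in\fb^-$, by
\[1\otimes x_1\wedge\cdots\wedge x_i\mapsto\sum_j(-1)^{j+1}x_j\otimes\widehat{x}_j,\]
where $\widehat{x}_j$ is the wedge product with $x_j$ omitted. Over $\ovl{\Omega}$ this is the usual Koszul resolution of $\FF$. The nilpotent action of $\fn$ on the line $\bigwedge^c(\fg/\fn)$ is trivial, so $L_c\cong\ovl{Q}$. Hence $L_\bullet$ defines a class
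\[\ovl{u}\in\Ext^c_U(\FF,\ovl{Q}).\]

\begin{lemma}\label{Lem graded line}
The class $\ovl{u}$ spans $\Ext^c_U(\FF,\ovl{Q})$. Its restriction to $\ovl{\Omega}$ is nonzero.
\end{lemma}

\begin{proof}
The restriction is the class of the Koszul resolution, which generates $\Ext^c_{\ovl{\Omega}}(\FF,\ovl{\Omega})\cong\FF$. Poincar\'e duality for the nilpotent Lie algebra $\fg$ of dimension $3d$ gives $\Ext^c_U(\FF,\ovl{Q})\cong\Tor^U_d(\FF,\ovl{Q})=\Tor_d^{\ovl{R}}(\FF,\FF)\cong\FF$.
\end{proof}

Tensor products over $\FF$ carry the diagonal action. For a $U$-module $\ovl{M}$ and an $\ovl{R}$-module $W$ we have the tensor identity
\begin{equation}\label{Eq tensor}
U\otimes_{\ovl{R}}(W\otimes\ovl{M})\xrightarrow{\sim}(U\otimes_{\ovl{R}}W)\otimes\ovl{M},\qquad x\otimes w\otimes m\mapsto x((1\otimes w)\otimes m).
\end{equation}
Put $\ovl{A}=\ovl{R}[1/s]$. The element $s^p$ is central in $U$, and $U[1/s]=U[1/s^p]$ is a ring containing $\ovl{A}$. An $\ovl{R}$-linear map $\lambda:\ovl{M}\to\ovl{A}$ gives a $U$-linear map
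\[\widetilde{\lambda}:\ovl{Q}\otimes\ovl{M}\cong U\otimes_{\ovl{R}}\ovl{M}\to U[1/s],\qquad x\otimes m\mapsto x\lambda(m).\]

\begin{proposition}\label{Prop graded}
Let $\ovl{M}$ be a finitely generated $U$-module such that $\ovl{D}=\ovl{M}[1/s]$ is finite free over $\ovl{A}$. Let $\ovl{P}_\bullet\to\ovl{M}$ be a resolution by finite free modules, and let $\ovl{k}:\ovl{P}_c\to\ovl{Q}\otimes\ovl{M}$ be a cocycle representing $\ovl{u}\otimes\id_{\ovl{M}}$. Then $\lambda\mapsto\widetilde{\lambda}\circ\ovl{k}$ is a quasi-isomorphism
\[\Hom_{\ovl{A}}(\ovl{D},\ovl{A})[-c]\to\Hom_U(\ovl{P}_\bullet,U[1/s]).\]
\end{proposition}

\begin{proof}
The map on cohomology only depends on the class of $\ovl{k}$. We may therefore assume that $\ovl{k}$ is the top component of a map of resolutions $\ovl{P}_\bullet\to L_\bullet\otimes\ovl{M}$.

Filter $\bigwedge^i(\fg/\fn)$ by weight. As $\fn$ lowers the weight, $\bigwedge^i(\fg/\fn)\otimes\ovl{M}$ is filtered by $\ovl{R}$-submodules whose graded pieces are sums of copies of $\ovl{M}$. Hence its localization at $s$ is $\bigwedge^i(\fg/\fn)\otimes\ovl{D}$, and this is a finite free $\ovl{A}$-module on which the weight filtration splits. By (\ref{Eq tensor}), the localization of $L_\bullet\otimes\ovl{M}$ at $s^p$ is $L_\bullet\otimes\ovl{D}$, a free resolution of $\ovl{D}$ over $U[1/s]$. So $\ovl{P}_\bullet[1/s]\to L_\bullet\otimes\ovl{D}$ is a homotopy equivalence, and we may replace the target by the complex
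\[C^i=\Hom_U(L_i\otimes\ovl{D},U[1/s])=\Hom_{\ovl{A}}\big(\textstyle\bigwedge^i(\fg/\fn)\otimes\ovl{D},U[1/s]\big).\]
Our map becomes the inclusion of $\Hom_{\ovl{A}}(\ovl{D},\ovl{A})$ in $C^c$. By (\ref{Eq tensor}), the differential of $C^\bullet$ is
\begin{equation}\label{Eq differential}
(\partial\phi)(x_1\wedge\cdots\wedge x_i\otimes v)=\sum_j(-1)^{j+1}\big(x_j\phi(\widehat{x}_j\otimes v)-\phi(\widehat{x}_j\otimes x_jv)\big).
\end{equation}

The weight filtration extends to $U[1/s]$, with commutative graded ring $\ovl{\Omega}\otimes\ovl{A}$. Let $C^i_{\leq k}$ consist of the maps which raise the weight by at most $k$. This filtration is exhaustive. Since $\bigwedge^c\fb^-$ has weight $3d$ and the lower exterior powers have smaller weights, its lowest nonzero step is
\[C^\bullet_{\leq-3d}=\Hom_{\ovl{A}}(\ovl{D},\ovl{A})[-c].\]
The first term in (\ref{Eq differential}) preserves the filtration and the second term lowers it. The associated graded complex is therefore
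\[\Hom_{\FF}\big(\textstyle\bigwedge^\bullet\fb^-,\ovl{\Omega}\big)\otimes\Hom_{\ovl{A}}(\ovl{D},\ovl{A}),\]
with the Koszul differential on the first factor. The cohomology of the first factor is one-dimensional and lies in degree $c$ and weight $-3d$. Hence all graded pieces other than the lowest one are acyclic, which proves the proposition.
\end{proof}

\section{The Gysin map}\label{Sec gysin}

In this section, we construct the map $\theta$ and show that it is bijective when $\gr M_s$ is free, see Proposition \ref{Prop generic}.

Put $Q=\FF\ddbra{H/N_0}=\Lambda\otimes_R\FF$. We have $\gr Q=\ovl{Q}$, and $Q=\Omega$ as an $\Omega$-module. We write $[h]\in Q$ for the coset of $h\in H$. Fix a filtered-free resolution $P'_\bullet$ of the $\Lambda$-module $\FF$ such that $\gr P'_\bullet$ is a resolution of $\FF$.

\begin{lemma}\label{Lem line}
The space $\Ext^c_{\Lambda}(\FF,Q)$ is a line. It has a generator $u$ represented by a cocycle $P'_c\to Q$ whose symbol represents $\ovl{u}$. The restriction of $u$ to $\Ext^c_{\Omega}(\FF,\Omega)$ is nonzero.
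\end{lemma}

\begin{proof}
The group $H$ is a Poincar\'e group of dimension $3d$ (\cite{Laz65}), and $\Lambda$ is flat over $R$. Hence $\Ext^c_{\Lambda}(\FF,Q)\cong\Tor_d^{\Lambda}(\FF,Q)=\Tor^R_d(\FF,\FF)\cong\FF$.

Take a cocycle representing a generator. If its symbol is a coboundary, we can subtract a coboundary and move it deeper into the filtration. This cannot go on forever, since otherwise the cocycle would be a coboundary by completeness. We end with a cocycle whose symbol has nonzero class, and by Lemma \ref{Lem graded line} we can rescale it so that this class is $\ovl{u}$.

Lift the Koszul resolution over $\ovl{\Omega}$ to a filtered-free resolution $P''_\bullet$ of $\FF$ over $\Omega$, and choose a filtered map of resolutions $P''_\bullet\to P'_\bullet$. As $P''_c\cong\Omega$, the restriction of $u$ is represented by an element of $\Omega$. By the second assertion of Lemma \ref{Lem graded line}, the symbol of this element is a nonzero constant, so it is a unit. The differentials of $P''_\bullet$ have entries in the maximal ideal, so a unit is not a coboundary.
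\end{proof}

Let $M$ be an $s$-finite $\Lambda$-module with its $\fm$-adic filtration. We give $Q\hot M$ the tensor product filtration and the diagonal action of $H$. The identity
\[h\otimes h-1=(h-1)\otimes1+1\otimes(h-1)+(h-1)\otimes(h-1)\]
shows that it is a filtered $\Lambda$-module whose graded module is the tensor product of $\fg$-modules $\ovl{Q}\otimes\gr M$. The same holds with $P'_i$ in place of $Q$. Consider the filtered map
\[\Lambda\otimes_RM\to Q\hot M,\qquad x\otimes m\mapsto x([1]\otimes m).\]
The composite of the natural surjection $U\otimes_{\ovl{R}}\gr M\to\gr(\Lambda\otimes_RM)$ with its graded map is the isomorphism (\ref{Eq tensor}). Hence $Q\hot M$ is the completion of $\Lambda\otimes_RM$.

Let $\lambda\in(M_s)^*$. It shifts filtrations by a bounded amount, so $x\otimes m\mapsto x\lambda(m)$ extends to a continuous $\Lambda$-linear map
\begin{equation}\label{Eq tilde}
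\widetilde{\lambda}:Q\hot M\to\Lambda_s,\qquad[h]\otimes hm\mapsto h\lambda(m).
\end{equation}
Tensoring $u$ with $M$ gives a class $\kappa=u\otimes\id_M\in\Ext^c_{\Lambda}(M,Q\hot M)$. By the exactness of $(-)_s$ on right modules, we have $\Ext^i_{\Lambda}(M,\Lambda_s)=E^i(M)_s$.

\begin{definition}
The \textbf{Gysin map} of $M$ is $\theta:(M_s)^*\to E^c(M)_s$, $\lambda\mapsto\widetilde{\lambda}_*(\kappa)$.
\end{definition}

By construction, $\theta$ is $A_s$-linear, functorial in $M$, and compatible with replacing $s$ by a multiple.

\begin{proposition}\label{Prop generic}
Suppose that $\gr M_s$ is finite graded-free over $\gr A_s$. Then $\theta$ is bijective, and $E^i(M)_s=0$ for $i\neq c$.
\end{proposition}

\begin{proof}
Choose a filtered-free resolution $P_\bullet\to M$ such that $\gr P_\bullet$ is a resolution of $\gr M$. The complex $P'_\bullet\hot M\to M$ is complete and its graded complex is exact, so each of its filtration steps is exact. Hence the identity of $M$ lifts to a filtered map $P_\bullet\to P'_\bullet\hot M$. Composing with the cocycle of Lemma \ref{Lem line}, we get a cocycle $k:P_c\to Q\hot M$ which represents $\kappa$. After shifting the filtration on $Q$ by the degree of $\ovl{u}$, the map $k$ is filtered and $\gr k$ represents $\ovl{u}\otimes\id_{\gr M}$.

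The module $M_s$ is filtered-free, so $\gr((M_s)^*)=\Hom_{\ovl{A}}(\gr M_s,\ovl{A})$. We also have $\gr\Lambda_s=U[1/s]$. Thus, up to the same shift,
\[(M_s)^*[-c]\to\Hom_{\Lambda}(P_\bullet,\Lambda_s),\qquad\lambda\mapsto\widetilde{\lambda}\circ k\]
is a filtered map of complete complexes whose graded map is that of Proposition \ref{Prop graded}. It is therefore a quasi-isomorphism.
\end{proof}

\section{The equivariance of the Gysin map}\label{Sec actions}

In this section, we show that $\theta$ is a morphism of $(\varphi,\OK\x)$-modules up to a twist, and we prove the duality theorem. Throughout, $\pi$ is in $\cC_s$ and $M=\pi^{\vee}$.

The module $E^i(M)_s$ is formed with the right action of $R$, whereas $D_s(S^{3d-i}(\pi))$ is formed with the left action. These differ by inversion on $N_0$, which is conjugation by $\smat{-1&0\\0&1}$. The action of this matrix commutes with $t$ and $\OK\x$, and gives an $A_s$-linear isomorphism
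\begin{equation}\label{Eq sides}
E^i(M)_s\cong D_s(S^{3d-i}(\pi)).
\end{equation}
By Lemma \ref{Lem finite}(i) and Proposition \ref{Prop etale}, $E^i(M)_s$ is thus an \'etale $(\varphi,\OK\x)$-module, on which $\psi$ and $\OK\x$ extend the actions of $t\inv$ and $\OK\x$ on $E^i(M)$.

Let $W$ be a $\Lambda$-module, and let $j:W\to W$ be a linear map such that $j(x'w)=(t\inv x't)j(w)$ for $x'\in\Lambda'$. We define an operator $\Psi_j$ as the composite
\[\Ext^i_{\Lambda}(M,W)\xrightarrow{\mathrm{res}}\Ext^i_{\Lambda'}(M,W)\xrightarrow{\phi\mapsto j\circ\phi\circ t}\Ext^i_{\Lambda''}(M,W)\xrightarrow{\mathrm{cores}}\Ext^i_{\Lambda}(M,W).\]
The definition also applies to the trivial module $\FF$ in place of $M$. If $(W',j')$ is a second such pair and $\alpha,\alpha':W\to W'$ are $\Lambda$-linear, then
\begin{equation}\label{Eq natural}
j'\circ\alpha=\alpha'\circ j\quad\Longrightarrow\quad\Psi_{j'}\circ\alpha_*=\alpha'_*\circ\Psi_j.
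\end{equation}

\begin{lemma}\label{Lem hecke}
For $(W,j)=(\Lambda_s,\psi)$, the operator $\Psi_j$ is the operator $\psi$ of $E^i(M)_s$.
\end{lemma}

\begin{proof}
For $(W,j)=(\Lambda,\psi)$, the operator $\Psi_j$ is Shapiro's isomorphism for $H'$, followed by transport of structure by $t\inv$, followed by the inverse of Shapiro's isomorphism for $H''$. This is the action of $t\inv$ on $E^i(M)$. By (\ref{Eq natural}), the two operators of the lemma agree on the image of $E^i(M)$. By (\ref{Eq psi}) and (\ref{Eq natural}) we have $\Psi_j(v\varphi(r))=\Psi_j(v)r$ for $r\in A_s$, and $\psi$ satisfies the same rule. By (\ref{Eq free}), the image of $E^i(M)$ generates $E^i(M)_s$ over $\varphi(A_s)$.
\end{proof}

We have $H/N_0=H'/N_0^p$. So there is a continuous linear map $j_Q:Q\to Q$ such that $j_Q([h])=[t\inv ht]$ for $h\in H'$. The group $\OK\x$ acts on $H$ and on $Q$ by conjugation.

\begin{lemma}\label{Lem u}
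We have $\Psi_{j_Q}(u)=u$, and $a(u)=\omega(a)u$ for $a\in\OK\x$.
\end{lemma}

The proof is given in Appendix \ref{Sec app}.

\begin{proposition}\label{Prop psi}
The map $\theta:D_s(\pi)^*(1)\to E^c(M)_s$ is $\OK\x$-equivariant and satisfies $\psi\circ\theta\circ\varphi=\theta$.
\end{proposition}

\begin{proof}
Let $\lambda\in D_s(\pi)^*$. By transport of structure and Lemma \ref{Lem u}, we have $a(\theta(\lambda))=\omega(a)\theta(a\circ\lambda\circ a\inv)$. This is the first assertion.

Equip $Q\hot M$ with the map $j=j_Q\otimes t\inv$. Restriction and transport of structure commute with the operation $-\otimes\id_M$, and so does corestriction, by the projection formula. Hence Lemma \ref{Lem u} gives
\begin{equation}\label{Eq kappa}
\Psi_j(\kappa)=\Psi_{j_Q}(u)\otimes\id_M=\kappa.
\end{equation}
Put $\mu=\varphi(\lambda)$. For $h\in H'$ and $m\in M$, the formulas (\ref{Eq psi}), (\ref{Eq dual psi}) and (\ref{Eq tilde}) give
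\[\psi\big(\widetilde{\mu}([h]\otimes hm)\big)=(t\inv ht)\psi(\mu(m))=(t\inv ht)\lambda(t\inv m)=\widetilde{\lambda}\big(j([h]\otimes hm)\big).\]
The elements $[h]\otimes hm$ span a dense subspace of $Q\hot M$, so $\psi\circ\widetilde{\mu}=\widetilde{\lambda}\circ j$. By Lemma \ref{Lem hecke}, (\ref{Eq natural}) and (\ref{Eq kappa}), we conclude that
\[\psi(\theta(\mu))=\widetilde{\lambda}_*(\Psi_j(\kappa))=\theta(\lambda).\qedhere\]
\end{proof}

\begin{theorem}\label{Thm duality}
Let $\pi$ be in $\cC_s$. Then $D_s(S^i(\pi))=0$ for $i\neq d$, and the Gysin map induces a functorial isomorphism of \'etale $(\varphi,\OK\x)$-modules
\[D_s(\pi)^*(1)\xrightarrow{\sim}D_s(S^d(\pi)).\]
\end{theorem}

\begin{proof}
In view of (\ref{Eq sides}), we work with the modules $E^i(M)_s$.

\medskip

\noindent\textbf{Claim.} The map $\theta$ commutes with $\varphi$.

Let $D$ be the \'etale module $\Hom_{A_s}(D_s(\pi)^*(1),E^c(M)_s)$. It satisfies (\ref{Eq small}). By Proposition \ref{Prop psi}, its element $\theta$ is fixed by $1+p\OK$. Under the equivariant isomorphism $\varphi^*D\cong D$, the summand $1\otimes D$ corresponds to $\varphi(D)$. So Lemma \ref{Lem projector}(ii) gives $\theta=\varphi(\theta')$ for some $\theta'\in D$, that is, $\theta\circ\varphi=\varphi\circ\theta'$. Applying $\psi$ and using Proposition \ref{Prop psi} again, we get $\theta'=\psi\circ\theta\circ\varphi=\theta$. This proves the claim.

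\medskip

By the claim, the cokernel $C$ of $\theta$ is isomorphic to $\varphi^*C$, so it is projective by Lemma \ref{Lem fitting}. The source and the target of $\theta$ are projective. Hence the image of $\theta$ is a direct summand of the target, and its kernel is a direct summand of the source.

Choose a multiple $s'$ of $s$ such that $\gr M_{s'}$ is graded-free. By Lemma \ref{Lem finite}(iii), applied to $M$ and to the $E^i(M)$, we have $A_{s'}\otimes_{A_s}E^i(M)_s=E^i(M)_{s'}$, and $A_{s'}\otimes_{A_s}\theta$ is the Gysin map for $s'$. By Proposition \ref{Prop generic}, the functor $A_{s'}\otimes_{A_s}-$ kills the kernel of $\theta$, the cokernel of $\theta$, and $E^i(M)_s$ for $i\neq c$. These are finite projective modules over the domain $A_s$. They have rank $0$, so they vanish.
\end{proof}

Together with Lemma \ref{Lem finite}(ii), this proves Theorem \ref{Thm main2}.

\section{On Breuil's functor and self-dual representations}\label{Sec selfdual}

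In this section, we pass to Galois representations and prove Theorem \ref{Thm main1} and Corollary \ref{Cor main}.

Let $K$ be unramified and $s=s_0$. The trace $N_0\cong\OK\to\Zp$ induces a ring homomorphism $A\to\FF\dbra{X}$ which commutes with $\varphi$ and $\Zp\x$. We use the following result of \cite[Thm.~3.1.3.7]{BHHMS2}. For $\pi$ in $\cC$, Breuil's \'etale $(\varphi,\Zp\x)$-module $D_\xi^{\vee}(\pi)$ is functorially isomorphic to the base change to $\FF\dbra{X}$ of the largest \'etale quotient of $D_A(\pi)$. By Proposition \ref{Prop etale}, this says that
\begin{equation}\label{Eq breuil}
D_\xi^{\vee}(\pi)\cong\FF\dbra{X}\otimes_AD_A(\pi).
\end{equation}
Let $\mathbf{V}$ be Fontaine's covariant equivalence from \'etale $(\varphi,\Zp\x)$-modules to Galois representations. With the normalization of \cite[\S2.1.1]{BHHMS2}, Breuil's functor is
\[V(\pi)=\mathbf{V}(D_\xi^{\vee}(\pi))^{\vee}(f).\]
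We identify a character $\chi$ of $\Qp\x$ with the Galois character $\mathbf{V}(\FF\dbra{X}(\chi))$.

\begin{proof}[Proof of Theorem \ref{Thm main1}]
The assertions on $\cC$ and $D_A$ are Lemma \ref{Lem finite}(i), Proposition \ref{Prop etale} and Theorem \ref{Thm duality} for $s=s_0$. The restriction of $\omega$ to $\Qp\x$ is the $f$-th power of the cyclotomic character. Base change and $\mathbf{V}$ commute with duals and twists, so (\ref{Eq breuil}) gives
\[\mathbf{V}\big(D_\xi^{\vee}(S^f(\pi))\big)\cong\mathbf{V}\big(D_\xi^{\vee}(\pi)\big)^{\vee}(f)=V(\pi).\]
Dualizing and twisting, we obtain $V(S^f(\pi))\cong V(\pi)^{\vee}(f)$.
\end{proof}

We now allow any $K$ and any $s$. Let $\pi$ be in $\cC_s$, with central character $\zeta$, and suppose given an isomorphism $S^d(\pi)\cong\pi\otimes(\zeta\inv\circ\det)$. For a quotient $\pi_2$ of $\pi$, we define $\widetilde{\pi}_2\subseteq\pi$ as in \cite[\S1.2]{BHHMS4}: its twist by $\zeta\inv\circ\det$ is the image of $S^d(\pi_2)\to S^d(\pi)$. For $\pi_2=\pi$ we have $\widetilde{\pi}_2=\pi$.

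\begin{corollary}\label{Cor selfdual}
For every quotient $\pi_2$ of $\pi$ we have $D_s(\widetilde{\pi}_2)\cong D_s(\pi_2)^*(\omega\zeta\inv)$. In particular, there is a perfect $(\varphi,\OK\x)$-equivariant pairing
\[D_s(\pi)\times D_s(\pi)\to A_s(\omega\zeta\inv).\]
If $K$ is unramified and $\pi$ is in $\cC$, then moreover $V(\widetilde{\pi}_2)\cong V(\pi_2)^{\vee}(f)\otimes\zeta|_{\Qp\x}$.
\end{corollary}

\begin{proof}
By the exactness of $D_s$ and Proposition \ref{Prop etale}, the map $D_s(\pi_2)\to D_s(\pi)$ is injective with projective cokernel. Its transpose is thus surjective. By Theorem \ref{Thm duality}, this transpose is the map $D_s(S^d(\pi))\to D_s(S^d(\pi_2))$ up to the twist by $\omega$. By exactness again, the image of the latter map is $D_s(\widetilde{\pi}_2\otimes(\zeta\inv\circ\det))$. Therefore
\[D_s(\widetilde{\pi}_2)(\zeta)\cong D_s(S^d(\pi_2))\cong D_s(\pi_2)^*(\omega).\]
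The last assertion follows from (\ref{Eq breuil}), as in the proof of Theorem \ref{Thm main1}.
\end{proof}

\appendix
\section*{Appendix}
\section{The action of the torus on the class \texorpdfstring{$u$}{u}}\label{Sec app}

In this appendix, we prove Lemma \ref{Lem u} by restriction to $B^-$. The first lemma is a special case of the computation of the duality character of a $p$-adic Lie group (\cite[\S5]{Koh17}). We include a proof in order to fix the signs.

Put $B''=t\inv B^-t=(N^-)^pT$, an open subgroup of $B^-$. There are two isomorphisms of lines
\[H^c(B^-,\FF\ddbra{B^-})\to H^c(B'',\FF\ddbra{B''}),\]
namely Shapiro's isomorphism $\Sh$ and the transport of structure $t\inv_*$.

\begin{lemma}\label{Lem orientation}
We have $\Sh=t\inv_*$. The group $\OK\x$ acts on $H^c(B^-,\FF\ddbra{B^-})$ by $\omega$.
\end{lemma}

\begin{proof}
The cohomology of $\Zp^d$ with coefficients in $\FF\ddbra{\Zp^d}$ is a line placed in degree $d$. Hence the Hochschild--Serre spectral sequence gives
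\[H^c(B^-,\FF\ddbra{B^-})=H^d(N^-,\FF\ddbra{N^-})\otimes H^d(T,\FF\ddbra{T}),\]
and similarly for $B''$. All the maps in question respect this decomposition and are the identity on the second factor.

On $N^-\cong\Zp^d$, conjugation by $t\inv$ is multiplication by $p$. By the K\"unneth formula, it is enough to prove the first assertion for the groups $\Zp$ and $p\Zp$. The line $H^1(\Zp,\FF\ddbra{\Zp})$ is spanned by the cocycle with value $[0]$ at $1$. Its transport to $p\Zp$ has value $[0]$ at $p$. Its restriction to $p\Zp$ has value $[0]+[1]+\cdots+[p-1]$ at $p$, and the projection of this element to $\FF\ddbra{p\Zp}$ is again $[0]$.

The augmentation identifies $H^d(N^-,\FF\ddbra{N^-})$ with $H^d(N^-,\FF)=\bigwedge^d\Hom(N^-,\FF)$. An element $a\in\OK\x$ acts on $N^-\cong p\OK$ by $a\inv$. It therefore acts on this line by $N_{K/\Qp}(a)$, which reduces to $\omega(a)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem u}]
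Let $v\in H^c(B^-,\FF\ddbra{B^-})$ be the restriction of $u$. By Lemma \ref{Lem line}, restriction is an isomorphism of lines. It is $\OK\x$-equivariant, so $a(u)=\omega(a)u$ by Lemma \ref{Lem orientation}.

Write $\Psi_{j_Q}(u)=\varepsilon u$ with $\varepsilon\in\FF$. The image of $j_Q$ is $Q''=\FF\ddbra{H''/N_0}$, and $Q=\Lambda\otimes_{\Lambda''}Q''$. Corestriction is inverse to Shapiro's isomorphism $\Sh:H^c(H,Q)\to H^c(H'',Q'')$. The definition of $\Psi_{j_Q}$ thus gives
\[t\inv_*(u|_{H'})=\varepsilon\Sh(u)\quad\text{in }H^c(H'',Q'').\]
We restrict this equality to $B''$. The projection $Q\to Q''$ is the projection $\FF\ddbra{B^-}\to\FF\ddbra{B''}$, so we get $t\inv_*(v)=\varepsilon\Sh(v)$. As $v\neq0$, Lemma \ref{Lem orientation} shows that $\varepsilon=1$.
\end{proof}

\end{document}
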